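\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,tikz}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\alg}{\mathrm{ALG}}
\newcommand{\omn}{\mathrm{OMN}}
\newcommand{\Fb}{\bar F}
\newcommand{\pat}{\mathcal P}

\title{Beating One Half in Dynamic Matching Markets\\ with Guaranteed or Announced Sojourn Times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a matching market in which agents of finitely many types arrive according to Poisson processes, stay for a limited time, and generate type-dependent rewards when they are paired. For exponentially distributed sojourn times, the best competitive ratio against an omniscient planner was recently shown to be exactly $1/2$. We ask whether this barrier persists once the sojourn of an agent is predictable, and show that it does not. If agents announce their sojourn times on arrival, then an online policy earns $0.51$ of the omniscient reward, on every compatibility graph and for all sojourn distributions with finite mean. If exponential sojourn times remain hidden but are preceded by a guaranteed stay, however short, then instantaneous matching already beats $1/2$. It achieves $0.564$ when all agents stay equally long, and $1-1/e$ in one-sided markets with fixed sojourn times. Our proofs use no stationary distribution. They rest on a coupling in which the sojourn clock of a single agent is switched off.\\
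{\bf Keywords:} \texttt{Dynamic matching}, \texttt{competitive analysis}, \texttt{sojourn times}
\end{abstract}

\section{Introduction}

Ride-pooling services, gaming lobbies, food banks, and organ exchanges all pair participants who appear over time and do not wait forever. Some pairs are worth much more than others. A platform therefore has to decide again and again whether to use an agent now or to keep her for a better partner who may never come.

The standard model of this problem is due to \citet{Collina} and \citet{AS}. Agents of each type arrive according to a Poisson process and leave after a random sojourn time. Two agents who are present together can be matched for a reward that depends on their types. A policy is measured by its \emph{competitive ratio}, the fraction of the long-run reward of an omniscient planner that it collects.

For exponential sojourn times that are hidden from the platform, this ratio is now known. \citet{Kessel} showed that no policy can guarantee more than $1/2$, and \citet{ANNS} recently attained $1/2$ in every market. Yet many sojourn times are not memoryless. A rider states how long she will wait, a food donation carries an expiry date, and a contract can prescribe a minimum participation period. We are not aware of any guarantee above $1/2$ for such markets. This leaves a basic question open: \emph{is $1/2$ the price of not knowing future arrivals, or is it caused by the exponential clock?}

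We approach this question through the guaranteed-stay hypothesis of \citet{BBKZ}. They study homogeneous agents with random compatibilities, where greedy matching was known to lose many agents under exponential sojourn times. They show that any guaranteed stay removes this obstacle. Since their market is not Markovian, they couple it with a market in which the sojourn clocks are switched off, and then follow one agent at a time. We bring their hypothesis to competitive analysis with heterogeneous rewards, which they do not consider.

Our first result concerns \emph{instantaneous} policies, which form a match only at the moment when the later of the two agents arrives.

\begin{theorem}[Informal version of Theorem~\ref{thm:inst}]
If hidden exponential sojourn times are preceded by any guaranteed stay, then an instantaneous policy has a competitive ratio strictly above $1/2$. The ratio is at least $0.564$ if all agents stay equally long, and at least $1-1/e$ in one-sided markets with fixed sojourn times.
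\end{theorem}

In general markets, the gain depends on how the guaranteed stay compares with the longest mean sojourn. Some such dependence is unavoidable.

\begin{theorem}[Informal version of Proposition~\ref{prop:instub}]
If fixed sojourn times can differ by arbitrary factors, then instantaneous policies cannot guarantee more than $1/2$.
\end{theorem}

Our main result overcomes this second obstacle by postponing a small share of the decisions, as illustrated in Figure~\ref{fig:meet}.

\begin{theorem}[Informal version of Theorem~\ref{thm:main}]
If agents announce their sojourn times on arrival, then every market admits an online policy with competitive ratio at least $0.51$.
\end{theorem}

Hence, the barrier is not caused by unknown arrivals alone. Even for exponential sojourn times, revealing them moves the optimal ratio from exactly $1/2$ to at least $0.51$. We assume that rewards do not depend on which partner came first. This is also the case in the example of \citet{Kessel}, and the main result is false without it (cf.~Proposition~\ref{prop:order}). We do not determine the optimal ratio for announced sojourn times.

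\begin{figure}
\centering
\begin{tikzpicture}[font=\small]
\draw[thick,|-|] (0,1.2)--(4,1.2) node[midway,above]{waiting agent};
\draw[thick,|-|] (2.5,.5)--(5.5,.5) node[midway,below]{chooser};
\draw[very thick,->] (2.5,.6)--(2.5,1.1);
\node at (2.75,-.4){meeting on arrival};
\draw[thick,|-|] (7.5,1.2)--(13,1.2) node[midway,above]{waiting agent};
\draw[thick,|-|] (9,.5)--(11.5,.5) node[midway,below]{patient chooser};
\draw[very thick,->] (11.5,.6)--(11.5,1.1);
\node at (10.25,-.4){postponed meeting};
\end{tikzpicture}
\caption{Two agents with overlapping sojourns meet exactly once. The meeting is postponed only if the later agent is patient and will leave first.}
\label{fig:meet}
\end{figure}

The technical core is a lower bound on the probability that an agent finds an unmatched partner in a given set of types and ages. It holds at every time and for all sojourn distributions. We obtain it by inserting one extra agent, whose clock is switched off, and observing that she does not affect the market until she is matched. The bound reduces the design of a policy to writing down a deterministic \emph{plan} that satisfies linear inequalities. Each of our guarantees then follows from an explicit plan.

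\section{Related Literature}

We group earlier work by the model, the role of sojourn times, and the techniques.

\subsection{Dynamic Matching with Abandonment}

For exponential sojourn times, \citet{Collina} obtain a competitive ratio of $1/8$. \citet{Li} allow general sojourn distributions. With Poisson arrivals, they guarantee $0.192$ if the variance of each sojourn time is at most its squared mean. In one-sided markets, only one side can wait. There, \citet{Kessel} prove that $1/2$ is optimal for a single waiting type, and \citet{PW} obtain $1-1/\sqrt e$ for several types. Against the weaker benchmark of the best online policy, \citet{AS} obtain $1-1/e$ in one-sided markets, which \citet{AAPS} improve slightly.

The closest work is by \citet{ANNS}, following \citet{ArSi}. They reach $1/2$ in all markets with exponential sojourn times, in polynomial time and even for rewards that depend on the order of arrival. Their policy gives each type a value, determined by a fixed-point equation, and prefers matches with a high surplus. Their analysis relies on a lower bound for the probability that some agent from a set of types is available. We adopt this architecture. What we add are prices that depend on age, an availability bound for general sojourn distributions and for postponed decisions, and the plans that lead beyond $1/2$.

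\subsection{Sojourn Behavior and Departure Information}

\citet{ALG} show that knowing when agents are about to leave greatly reduces the number of unmatched agents in a homogeneous market. \citet{BBKZ} show that a guaranteed stay can take the place of this knowledge. Our two positive results are counterparts of these findings for weighted markets. \citet{ABD} study weighted matching with a common deadline and obtain the ratios $1/4$ for adversarial and $0.279$ for randomly ordered arrivals. For a single item with a random horizon, no constant ratio is possible in general \citep{HKS}, whereas $1/2$ is possible under monotone hazard rates \citep{Alijani}.

\subsection{Prices and Relaxations}

Splitting a reward into payments and surplus is standard for prophet inequalities \citep[see, e.g.,][]{FGL}. Prices that fall over time appear in the work of \citet{Ehsani}, and prices defined by a fixed point in that of \citet{EFGT}. Our relaxation adapts the linear program of \citet{HS} for Poisson arrivals. Comparing runs with and without one agent is familiar from the analysis of Ranking \citep{DJK}. The relation between our plans and prices resembles the duality between contention resolution and prophet inequalities \citep{LS}.

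\section{Model}

We first describe markets and the policies that we use, and then the benchmark.

\subsection{Matching Markets}

There is a finite set $N$ of \emph{types}. Agents of type $i$ arrive during $[0,T]$ according to a Poisson process of rate $\lambda_i>0$, and each draws a \emph{sojourn time} distributed as $X_i$. All of this randomness is independent. We assume that $m_i:=\E[X_i]<\infty$ and that $X_i$ is almost surely zero or almost surely positive. We write
\[
\Fb_i(a):=\p(X_i>a)\quad\text{and}\quad h_i:=\inf\{a\ge0\colon \Fb_i(a)=0\}\in[0,\infty].
\]
An agent with arrival time $s$ and sojourn time $X$ can be matched during $[s,s+X]$. Her \emph{deadline} is $s+X$, and her \emph{age} at time $t$ is $t-s$. Matching agents of types $i$ and $j$ removes both and yields the reward $r_{ij}=r_{ji}\ge0$. Incompatible types have reward $0$. Let $\Lambda:=\sum_i\lambda_i$ and $r_{\max}:=\max_{i,j}r_{ij}$.

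An \emph{online} policy knows these parameters and observes arrivals and their types as they occur. Sojourn times are \emph{hidden} if the policy learns of a departure only after it has happened, and \emph{announced} if it learns them on arrival. They are \emph{fixed} if $X_i=m_i$ almost surely for all $i$. A market is \emph{one-sided} if $r_{ij}=0$ whenever $m_i$ and $m_j$ are both positive.

A \emph{pricing policy} is specified by measurable prices $p_i\colon[0,h_i)\to[0,\infty)$ and a set $\pat\subseteq\{j\colon m_j>0\}$ of \emph{patient} types. We allow $\pat\ne\emptyset$ only if sojourn times are fixed. We put $v_i:=p_i(0)$ if $m_i>0$ and $v_i:=0$ otherwise.

An \emph{encounter} is a triple $e=(i,j,a)$ with $0<a<h_i$. It describes a \emph{waiting agent} of type $i$ and a \emph{chooser} of type $j$ who arrives $a$ time units later, before the deadline of the waiting agent. Whenever we write $e$, the letters $i,j,a$ denote its components. The encounter is \emph{postponed} if $j\in\pat$ and $a+m_j<m_i$, and \emph{immediate} otherwise. The two agents \emph{meet} at the chooser's deadline in the first case and at her arrival in the second. The age of the waiting agent at the meeting is denoted by $\ell(e)$, so it equals $a+m_j$ or $a$, respectively. The \emph{surplus} of $e$ is
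\[
\sigma(e):=\bigl(r_{ij}-p_i(\ell(e))-v_j\one_{\{e\text{ immediate}\}}\bigr)^+.
\]

Every agent makes a decision on arrival. A patient agent who is still unmatched makes a second one at her deadline. In a decision, she considers all unmatched agents whom she meets at this moment as a chooser. She is matched with one of largest surplus if that surplus is positive, and ties go to the earliest arrival. Almost surely, no two agents decide at the same time.

For the analysis, we say that the waiting agent \emph{pays} $p_i(\ell(e))$. The chooser pays $v_j$ on arrival and nothing at her deadline. The reward of a match is thus its surplus plus the two payments. If $\pat=\emptyset$, the policy is instantaneous and can be run with hidden sojourn times.

\subsection{Objectives}

Let $\alg(T)$ be the expected total reward of a policy. Let $\omn(T)$ be the expected reward of a best matching in hindsight, in which partners must have overlapping sojourns. We set
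\[
\alg:=\liminf_{T\to\infty}\frac{\alg(T)}T\quad\text{and}\quad\omn:=\limsup_{T\to\infty}\frac{\omn(T)}T,
\]
and call the policy \emph{$c$-competitive} if $\alg\ge c\cdot\omn$. Our policies do not use $T$. Matches after time $T$ do not affect the limits, because at most $\sum_i\lambda_im_i$ agents are present at that time in expectation.

\section{Analysis of Instantaneous Matching}

This section develops our tools and applies them to instantaneous policies. The lemmas allow for patient types, so that we can reuse them in Section~\ref{sec:patient}.

\subsection{Reward Guarantee of Instantaneous Matching}

Our goal is the following theorem.

\begin{theorem}\label{thm:inst}
In each of the following cases, there is a $c$-competitive instantaneous policy.
\begin{enumerate}
\item[(a)] Sojourn times are hidden, $\eps\in(0,1]$, and $c=\frac12+\frac{\eps^2}{18}$. Every type with $m_i>0$ satisfies $X_i=\eps_i+Y_i$, where $\eps_i\ge\eps\max_jm_j$ is a constant, $Y_i\ge0$, and
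\begin{equation}\label{eq:laplace}
\E\bigl[e^{-\theta Y_i}\bigr]\le\frac1{1+\theta\,\E[Y_i]}\quad\text{for all }\theta\ge0.
\end{equation}
\item[(b)] Sojourn times are fixed, the positive ones differ by a factor of at most $K$, and
\[
c=\frac{e^{\beta}-1}{e^{\beta}-1+\beta}\quad\text{with }\beta=\frac1{K+1}.
\]
For $K=1$, this is $c>0.564$.
\item[(c)] Sojourn times are fixed, the market is one-sided, and $c=1-1/e$.
\end{enumerate}
\end{theorem}

Condition~\eqref{eq:laplace} holds for exponential variables, for constants, and for sums of independent variables that satisfy it.

\subsubsection{Outline of the Proof of Theorem~\ref{thm:inst}}

Suppose that the omniscient planner matches an agent to an earlier arrival with probability $\alpha$, and to a later arrival with probability $\beta$. We would like to realize a fraction $c$ of both kinds of matches. The first kind removes the agent on arrival with probability $c\alpha$. If we then accept the second kind at a constant rate, the agent's availability decays exponentially with her age. A short calculation shows that this suffices if
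\[
c\,\bigl(\alpha+\psi(\beta)\bigr)\le1,\quad\text{where }\psi(\beta)=\frac{\beta}{1-\E[e^{-\beta X/\E[X]}]}.
\]
For an exponential sojourn time $X$, we have $\psi(\beta)=1+\beta$, and $\alpha+\beta=1$ gives $c=1/2$. A guaranteed stay helps twice. It makes $\psi(\beta)$ smaller than $1+\beta$, and it prevents $\beta$ from being negligible compared to $\alpha$.

This sketch treats agents separately, although their availabilities are correlated and they compete for the same choosers. Lemma~\ref{lem:avail} shows that the correlation does no harm. Proposition~\ref{prop:plan} then turns calculations of this kind into policies.

\subsubsection{Bound on the Omniscient Reward}

Let $d_{ij}:=\lambda_j(m_i+m_j)$. This is the expected number of agents of type $j$ who overlap with a given agent of type $i$. A symmetric matrix $y\in[0,1]^{N\times N}$ is \emph{admissible} if
\begin{equation}\label{eq:adm}
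\sum_j\kappa_jd_{ij}y_{ij}\le1-\exp\Bigl(-\sum_j\kappa_jd_{ij}\Bigr)\quad\text{for all }i\in N\text{ and }\kappa\in[0,1]^N.
\end{equation}
One may think of $y_{ij}$ as the fraction of overlapping pairs that get matched. Define a finite measure on encounters and its value by
\[
M(de):=\lambda_i\lambda_jy_{ij}\Fb_i(a)\,da\quad\text{and}\quad V(y):=\int r_{ij}\,M(de)=\sum_{i,j}\lambda_i\lambda_jm_iy_{ij}r_{ij}.
\]
The next lemma is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:lp}
There is an admissible $y$ with $V(y)=\omn$.
\end{lemma}

The two \emph{loads} of type $i$ are
\begin{equation}\label{eq:loads}
\alpha_i:=\sum_j\lambda_jm_jy_{ij}\quad\text{and}\quad\beta_i:=m_i\sum_j\lambda_jy_{ij}.
\end{equation}
Taking all $\kappa_j=1$ in \eqref{eq:adm} shows that $\alpha_i+\beta_i\le1$.

\subsubsection{Comparison of Markets}

We couple runs of a pricing policy that differ only by a few inserted agents. We call an agent \emph{free} at time $t$ if she has not been matched strictly before $t$.

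\begin{lemma}\label{lem:couple}
Fix a pricing policy and a realization of the market.
\begin{enumerate}
\item[(a)] If some agents are inserted, then the same matches are made as before until one of the inserted agents is matched.
\item[(b)] Let $u$ and $w$ be additional agents who do not meet before time $t$. If each of them is free at time $t$ when inserted alone, then both are free at time $t$ when inserted together.
\end{enumerate}
\end{lemma}

\begin{proof}
In every decision, the chooser takes her best available option, where staying unmatched is one of the options. Her ranking does not depend on who else is present. Hence, deleting options that she does not take leaves her decision unchanged. Induction over the decisions proves (a).

For (b), suppose that the joint run matches $u$ or $w$ before time $t$, and consider the first such match. Say that it involves $u$. Her partner is not $w$, because they have not met. By (a), all original agents have the same status at this moment in the joint run and in the run with only $u$ inserted. In the latter run, the chooser has the same options except possibly $w$. So $u$ is matched there as well, a contradiction.
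\end{proof}

A \emph{test agent} of type $i$ is an inserted agent whose sojourn time is $h_i$, the largest possible value. For a test agent inserted alone at time $s$, let $\tau_i(s)$ be the age at which she is matched if this age is below $h_i$, and let $\tau_i(s):=\infty$ otherwise.

An ordinary agent with sojourn time $X$ is treated exactly like a test agent until age $X$. Indeed, either sojourn times are fixed and there is no difference, or $\pat=\emptyset$ and the policy never looks at them. Moreover, $X$ is independent of $\tau_i(s)$.

We pass from ordinary to inserted agents with Mecke's equation \citep[Theorem~4.1]{LP}. For a Poisson process $\omega$ with $\sigma$-finite intensity $\mu$ and measurable $f\ge0$, it states that
\[
\E\Bigl[\sum_{u\in\omega}f(u,\omega)\Bigr]=\int\E\bigl[f(u,\omega+\delta_u)\bigr]\,\mu(du).
\]

\subsubsection{Availability Bound}

Insert an agent $w$ of type $j$ at time $s$, and let $t$ be the time of one of her decisions. Let $D$ be the set of pairs $(i,a)$ with $a<s$ such that $(i,j,a)$ is an encounter whose meeting takes place in this decision. The agents described by $D$ who are within their sojourn at time $t$ are the \emph{candidates}. Whether matched or not, they form a Poisson process on $D$ with the finite intensity $\nu:=\lambda_i\Fb_i(a)\,da$.

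For $(i,a)\in D$, let $q(i,a)$ be the probability that, after also inserting a test agent of type $i$ at time $s-a$, both she and $w$ are free at time $t$.

\begin{lemma}\label{lem:avail}
For every pricing policy and every admissible $y$, the expected surplus of the match that $w$ chooses at time $t$ is at least
\[
\int_Dy_{ij}\,q(i,a)\,\sigma(i,j,a)\,d\nu.
\]
Here, the surplus counts as $0$ if she chooses no match at time $t$.
\end{lemma}

\begin{proof}
For measurable $C\subseteq D$, let $\pi(C)$ be the probability that $w$ and at least one candidate in $C$ are free at time $t$. We claim that
\begin{equation}\label{eq:avail}
\pi(C)\ge\int_0^1\Bigl(1-e^{-\nu(C\cap\{q>\theta\})}\Bigr)\,d\theta.
\end{equation}

Order $C$ by increasing $q$, breaking ties by $a$. Almost surely, no two candidates have the same $a$, and this order has no atoms under $\nu$. So for $0\le x\le L:=\nu(C)$, there is an initial segment $C_x$ of measure $x$, unique up to null sets. Let $\Pi(x):=\pi(C_x)$, and let $\tilde q(x)$ be the value of $q$ at position $x$. Then $\tilde q$ is nondecreasing.

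For $x<x'$, the difference $\Pi(x')-\Pi(x)$ is the probability that $w$ is free and that the first free candidate of $C$ lies in $C_{x'}\setminus C_x$. By Mecke's equation, it equals $\int_x^{x'}\p(G_\xi)\,d\xi$. Here, $G_\xi$ is the event that, after inserting a test agent $u$ at position $\xi$, both $u$ and $w$ are free and no earlier candidate in the order is free.

Suppose that $u$, $w$, and some earlier candidate are all free. By Lemma~\ref{lem:couple}(a), $w$ and that candidate are then also free in the run without $u$, which has probability at most $\Pi(\xi)$. Therefore,
\[
\p(G_\xi)\ge\tilde q(\xi)-\Pi(\xi).
\]
Thus, $\Pi$ is Lipschitz, $\Pi(0)=0$, and $\Pi'\ge\tilde q-\Pi$ almost everywhere. Integration gives
\[
\pi(C)=\Pi(L)\ge\int_0^Le^{-(L-x)}\tilde q(x)\,dx=\int_0^1\int_0^Le^{-(L-x)}\one_{\{\tilde q(x)>\theta\}}\,dx\,d\theta.
\]
The set $\{\tilde q>\theta\}$ is a final segment of $[0,L]$ of length $\nu(C\cap\{q>\theta\})$. This proves \eqref{eq:avail}.

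Next, let $C'\subseteq D$ be measurable. Its part of type $i$ has measure at most $\lambda_im_i\le d_{ji}$, so this measure can be written as $\kappa_id_{ji}$ with $\kappa_i\in[0,1]$. By \eqref{eq:adm} for type $j$, we have $1-e^{-\nu(C')}\ge\int_{C'}y_{ij}\,d\nu$. Inserting this into \eqref{eq:avail} yields
\[
\pi(C)\ge\int_Cy_{ij}\,q\,d\nu.
\]
Finally, $w$ takes the largest available surplus, so her expected surplus equals $\int_0^\infty\pi(\{\sigma>\theta\})\,d\theta$. Applying the last inequality to each of these level sets completes the proof.
\end{proof}

\subsubsection{Reward Bound for Pricing Policies}

We now choose the prices. Given $y$, $\pat$, and the prices, the \emph{income} of type $k$ is the measure $I_k$ on ages defined by
\[
\lambda_kI_k(B):=\int\sigma(e)\Bigl(\one_{\{i=k,\ \ell(e)\in B\}}+\one_{\{e\text{ postponed},\ j=k,\ m_k\in B\}}\Bigr)M(de).
\]
In words, a surplus is credited to every participant who had to stay unmatched in order to reach the meeting. Prices are \emph{balanced} if each agent pays the income that she can still expect, that is,
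\begin{equation}\label{eq:bal}
\Fb_k(b)\,p_k(b)=I_k\bigl((b,\infty)\bigr)\quad\text{for all }k\in N\text{ and }0\le b<h_k.
\end{equation}
We defer the proof of their existence to Appendix~\ref{app}.

\begin{lemma}\label{lem:fix}
For every admissible $y$ and every permitted set $\pat$, there are balanced prices.
\end{lemma}

Under balanced prices, the payments make up for all surplus that is missed because agents were matched earlier.

\begin{lemma}\label{lem:reward}
A pricing policy with balanced prices satisfies $\alg\ge\int\sigma(e)\,M(de)$.
\end{lemma}

\begin{proof}
Consider the probability $q$ of Lemma~\ref{lem:avail}. For an immediate encounter, it equals $1-\p(\tau_i(s-a)<a)$. For a postponed encounter, Lemma~\ref{lem:couple}(b) and a union bound show that it is at least $1-\p(\tau_i(s-a)<\ell(e))-\p(\tau_j(s)<m_j)$. We sum Lemma~\ref{lem:avail} over all choosers by Mecke's equation. The expected total surplus is therefore at least
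\begin{equation}\label{eq:surplus}
\int_0^T\!\!\int_{\{a<s\}}\sigma(e)\Bigl(1-\p\bigl(\tau_i(s-a)<\ell(e)\bigr)-\one_{\{e\text{ postponed}\}}\p\bigl(\tau_j(s)<m_j\bigr)\Bigr)M(de)\,ds.
\end{equation}

An agent of type $k$ who arrives at time $s$ pays $p_k(\tau_k(s))$ if her sojourn time exceeds $\tau_k(s)$. By independence and \eqref{eq:bal}, her expected payment is at least
\[
\E\Bigl[I_k\bigl((\tau_k(s),\infty)\bigr)\Bigr]=\int\p\bigl(\tau_k(s)<b\bigr)\,I_k(db).
\]
By Mecke's equation and the definition of $I_k$, the expected total payment is at least
\[
\int_0^T\!\!\int\sigma(e)\Bigl(\p\bigl(\tau_i(s)<\ell(e)\bigr)+\one_{\{e\text{ postponed}\}}\p\bigl(\tau_j(s)<m_j\bigr)\Bigr)M(de)\,ds.
\]
This covers both subtracted terms in \eqref{eq:surplus}, where we substitute $s$ for $s-a$ in the first one. Hence, $\alg(T)\ge\int\sigma(e)(T-a)^+M(de)$. Dividing by $T$ and using monotone convergence proves the lemma.
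\end{proof}

It remains to compare $\int\sigma\,dM$ with $V(y)$. A \emph{plan} is a measurable function $z$ from encounters to $[0,1]$, which prescribes the fraction of $M$ that we wish to realize. The planned probability that a test agent of type $i$ is matched before age $b>0$ is
\begin{equation}\label{eq:R}
\begin{split}
R_i(b):={}&\sum_k\lambda_ky_{ki}\int_0^{h_k}\Fb_k(a)\,z(k,i,a)\,\one_{\{(k,i,a)\text{ immediate}\}}\,da\\
&+\sum_j\lambda_jy_{ij}\int_0^{h_i}z(i,j,a)\,\one_{\{\ell(i,j,a)<b\}}\,da.
\end{split}
\end{equation}
The first sum accounts for her decision on arrival, and the second for being chosen by others. The plan is \emph{feasible} if every encounter satisfies
\begin{equation}\label{eq:feas}
z(e)+R_i(\ell(e))+\one_{\{e\text{ postponed}\}}R_j(m_j)\le1.
\end{equation}

\begin{proposition}\label{prop:plan}
Fix an admissible $y$ and a permitted set $\pat$, and use balanced prices. Then every feasible plan $z$ satisfies
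\[
\alg\ge\int z(e)\,r_{ij}\,M(de).
\]
\end{proposition}

\begin{proof}
We multiply \eqref{eq:feas} by $\sigma(e)$ and integrate with respect to $M$. This gives
\begin{equation}\label{eq:dual}
\int\sigma\,dM\ge\int z\sigma\,dM+\sum_k\lambda_k\int R_k(b)\,I_k(db).
\end{equation}
Let $m_k>0$. Write $R_k(b)=H_k([0,b))$, where the measure $H_k$ on $[0,h_k)$ has an atom at $0$ given by the first sum in \eqref{eq:R}, and is otherwise given by the second sum. By Tonelli's theorem and \eqref{eq:bal},
\[
\int R_k(b)\,I_k(db)=\int I_k\bigl((b,\infty)\bigr)\,H_k(db)=\int\Fb_k(b)\,p_k(b)\,H_k(db).
\]
Types with $m_k=0$ have $I_k=0$ and $v_k=0$, and contribute nothing. Moreover, $\Fb_i(\ell(e))=\Fb_i(a)$ for every encounter, because both sides equal $1$ if it is postponed. Hence, the last term in \eqref{eq:dual} equals
\[
\int z(e)\bigl(p_i(\ell(e))+v_j\one_{\{e\text{ immediate}\}}\bigr)M(de).
\]
The expression in parentheses and $\sigma(e)$ add up to at least $r_{ij}$. Lemma~\ref{lem:reward} now yields the claim.
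\end{proof}

We are ready to make the outline rigorous.

\begin{proof}[Proof of Theorem~\ref{thm:inst}]
We may assume that some type has $m_i>0$, as otherwise $\omn=0$. Take $y$ from Lemma~\ref{lem:lp} and $\pat=\emptyset$. For $m_i>0$, define
\[
\psi_i(\beta):=\frac{m_i}{\int_0^\infty\Fb_i(a)e^{-\beta a/m_i}\,da}.
\]
Then $\psi_i(0)=1$, and $\psi_i(\beta)=\beta/(1-\E[e^{-\beta X_i/m_i}])$ for $\beta>0$. Let
\[
c_0:=\min_{i\colon m_i>0}\frac1{\alpha_i+\psi_i(\beta_i)}\quad\text{and}\quad z(i,j,a):=c_0\,\psi_i(\beta_i)\,e^{-\beta_ia/m_i}.
\]
We have $\int\Fb_i(a)z(i,j,a)\,da=c_0m_i$, so the plan has value $c_0V(y)$. By \eqref{eq:loads} and \eqref{eq:R},
\[
R_i(b)=c_0\alpha_i+c_0\psi_i(\beta_i)\bigl(1-e^{-\beta_ib/m_i}\bigr).
\]
Thus, $z(i,j,a)+R_i(a)=c_0(\alpha_i+\psi_i(\beta_i))\le1$, and the plan is feasible. By Proposition~\ref{prop:plan}, the policy is $c_0$-competitive. We bound $\alpha_i+\psi_i(\beta_i)$ in each case.

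(a) Since $m_i\ge\eps\max_jm_j$, we have $\alpha_i\le\beta_i/\eps$. Put $\delta:=\eps_i/m_i\in[\eps,1]$. By \eqref{eq:laplace},
\[
\frac1{\E[e^{-\beta X_i/m_i}]}\ge e^{\delta\beta}\bigl(1+(1-\delta)\beta\bigr)\ge1+\beta+\delta\Bigl(1-\frac\delta2\Bigr)\beta^2\ge1+\beta+\frac{\eps\beta^2}2.
\]
It follows that $\psi_i(\beta)\le\beta+1/(1+\eps\beta/2)$, and so
\[
\alpha_i+\psi_i(\beta_i)\le\min\Bigl\{1,\frac{2\beta_i}\eps\Bigr\}+\frac1{1+\eps\beta_i/2}.
\]
The right-hand side increases up to $\beta_i=\eps/2$ and decreases afterwards. Therefore,
\[
c_0\ge\frac{4+\eps^2}{8+\eps^2}\ge\frac12+\frac{\eps^2}{18}.
\]

(b) Here, $\psi_i(\beta)=\beta/(1-e^{-\beta})$ and $\alpha_i\le\min\{K\beta_i,1-\beta_i\}$. The function $K\beta+\psi_i(\beta)$ is increasing, while $1-\beta+\psi_i(\beta)=1+\beta/(e^\beta-1)$ is decreasing. They agree at $\beta=1/(K+1)$, which gives the stated bound.

(c) Before defining the plan, set $y_{ij}=0$ whenever $m_i,m_j>0$. This preserves admissibility and $V(y)$. Now $\alpha_i=0$ for all types with $m_i>0$, and $\psi_i(\beta_i)\le1/(1-e^{-1})$ because $\beta_i\le1$.
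\end{proof}

\subsection{Limits of Instantaneous Matching}

The gain in Theorem~\ref{thm:inst}(b) vanishes as $K$ grows. The reason is an agent who finds a modest partner on arrival and has to decide before she learns whether an excellent one will appear.

\begin{proposition}\label{prop:instub}
For every $c>1/2$, there is a market with fixed sojourn times in which no instantaneous online policy is $c$-competitive.
\end{proposition}

\begin{proof}
For small $\delta>0$, take three types with
\[
(\lambda_1,m_1)=(\delta,\delta^{-2}),\qquad(\lambda_2,m_2)=(\delta^3,1),\qquad(\lambda_3,m_3)=(\delta,0).
\]
The only positive rewards are $r_{12}=1$ and $r_{23}=1/\delta$, so every valuable match contains exactly one agent of type~$2$.

If such an agent is matched on arrival, the reward is almost surely at most $1$. Otherwise, an instantaneous policy can only match her with someone who arrives during the next time unit. These arrivals are independent of the past and offer a total reward of $\lambda_1r_{12}+\lambda_3r_{23}=1+\delta$ in expectation. Hence, $\alg\le(1+\delta)\lambda_2$.

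Call an agent of type $2$ \emph{isolated} if no other agent of this type arrives within $m_1+1$ time units of her. Isolated agents have no common potential partners. Match each of them with an agent of type~$3$ if one arrives during her sojourn, and otherwise with an agent of type~$1$ present at her arrival, if there is one. This shows that
\[
\frac{\omn}{\lambda_2}\ge e^{-2\lambda_2(m_1+1)}\Bigl(\frac{1-e^{-\delta}}\delta+e^{-\delta}\bigl(1-e^{-1/\delta}\bigr)\Bigr),
\]
which tends to $2$ as $\delta\to0$.
\end{proof}

\section{Analysis of Patient Matching}\label{sec:patient}

We now let some agents decide at their deadlines. This yields a guarantee that does not depend on the sojourn distributions.

\subsection{Reward Guarantee of Patient Matching}

The difficult types are those with a small load $\beta_i$, whose partners are mostly present before they arrive. Using such agents on arrival leaves too few of them for later partners. We therefore make a small random fraction of them patient. Postponing has a cost, because the chooser may be matched in the meantime. However, this rarely happens when $\beta_i$ is small, so the cost is a product of two small quantities.

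\begin{theorem}\label{thm:main}
In every market with announced sojourn times, there is a $0.51$-competitive online policy.
\end{theorem}

We first treat fixed sojourn times and obtain a slightly larger constant.

\begin{lemma}\label{lem:fixed}
There is a constant $c^*>0.51$ such that every market with fixed sojourn times admits a $c^*$-competitive online policy.
\end{lemma}

\begin{proof}
Take $y$ from Lemma~\ref{lem:lp} and set $Q:=13/25$. On arrival, an agent of type $i$ is independently declared patient with probability
\[
t_i:=\begin{cases}\dfrac{1-6\beta_i}{13-44\beta_i}&\text{if }m_i>0\text{ and }\beta_i<\frac16,\\[2mm]0&\text{otherwise,}\end{cases}
\]
and \emph{standard} otherwise. This splits each type into at most two subtypes with independent Poisson arrivals. We use $y_{ij}$ for all subtypes of $i$ and $j$. By \eqref{eq:adm}, the resulting matrix is admissible in the split market. It has the same loads and the same value. We run the pricing policy with balanced prices in the split market, and exhibit a feasible plan.

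\emph{The plan.} For $m_i>0$, let $\gamma_i:=\min\{\beta_i,1/6\}$ and define on $[0,m_i]$
\[
f_i^{\mathrm s}(a):=\frac{12}{25}\Bigl(1+\gamma_i\Bigl(1-\frac a{m_i}\Bigr)\Bigr),\qquad f_i^{\mathrm p}(a):=1-\frac{38}{25}\beta_i,\qquad f_i:=(1-t_i)f_i^{\mathrm s}+t_if_i^{\mathrm p}.
\]
The function $f_i^{\mathrm p}$ is only used if $t_i>0$. All three functions are then nonincreasing with values in $[1-Q,1]$. The average of $f_i^{\mathrm s}$ is $(12+6\gamma_i)/25\le Q$. The choice of $t_i$ makes the average of $f_i$ exactly $Q$.

For an immediate encounter, we set $z:=f_i^{\mathrm s}(a)$ if the waiting agent is standard and $z:=f_i^{\mathrm p}(a)$ if she is patient. For a postponed encounter with a chooser of type $j$, we set
\[
z:=\zeta_j:=1-Q-\frac{38}{25}\beta_j\in(0,1-Q].
\]
In all cases, $z$ is at most the function of the waiting agent's subtype, evaluated at $a$.

\emph{Feasibility.} Consider a standard agent of type $i$ with $m_i>0$. All her encounters as a chooser are immediate, so the first sum in \eqref{eq:R} is $\sum_k\lambda_ky_{ki}\int_0^{m_k}f_k=Q\alpha_i$. Since $\ell(e)\ge a$, the second sum is at most $\frac{\beta_i}{m_i}\int_0^bf_i^{\mathrm s}$. Hence, for $b\le m_i$,
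\begin{equation}\label{eq:Rs}
R_i^{\mathrm s}(b)\le Q\alpha_i+Q\beta_i-\frac{\beta_i}{m_i}\int_b^{m_i}f_i^{\mathrm s}\le Q-(1-Q)\beta_i\Bigl(1-\frac b{m_i}\Bigr)\le1-f_i^{\mathrm s}(b).
\end{equation}

Now consider a patient agent of type $i$. Her encounter with a waiting agent of type $k$ is immediate only if $a$ lies in the final segment of $[0,m_k]$ of length $\min\{m_k,m_i\}$. As $f_k$ is nonincreasing, its average over this segment is at most $Q$. By the symmetry of $y$, the first sum in \eqref{eq:R} is at most $Q\sum_k\lambda_ky_{ik}m_i=Q\beta_i$. The second sum is at most $\beta_i$. Therefore,
\begin{equation}\label{eq:Rp}
R_i^{\mathrm p}(b)\le\frac{38}{25}\beta_i=1-f_i^{\mathrm p}(b).
\end{equation}

Inequalities \eqref{eq:Rs} and \eqref{eq:Rp} prove \eqref{eq:feas} for immediate encounters. They also show that $R\le Q$ for every subtype that can wait. For a postponed encounter, the left-hand side of \eqref{eq:feas} is thus at most $\zeta_j+Q+\frac{38}{25}\beta_j=1$.

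\emph{Value.} Fix original types $i$ and $j$ with $m_i>0$, and average $z$ over their subtypes. For each $a$, the result is either $f_i(a)$ or $(1-t_j)f_i(a)+t_j\zeta_j$. If $t_j=0$, its average over $a$ is $Q$. Otherwise, we have $\zeta_j\le f_i(a)$, so its average is at least
\[
Q-t_j(Q-\zeta_j)=\frac{13}{25}-\frac{(1-6\beta_j)(1+38\beta_j)}{25\,(13-44\beta_j)}.
\]
For $\beta\in[0,1/6]$, the inequality
\[
\frac{(1-6\beta)(1+38\beta)}{25\,(13-44\beta)}<\frac1{100}
\]
is equivalent to $912\beta^2-172\beta+9>0$. This holds because $172^2=29584<32832=4\cdot912\cdot9$. By compactness, all the averages are at least some absolute constant $c^*>0.52-0.01$. The plan thus has value at least $c^*V(y)$, and Proposition~\ref{prop:plan} completes the proof.
\end{proof}

General distributions can now be handled by rounding.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $\omn>0$. For $\eta>0$, replace each announced sojourn time $X$ by $X':=\min\{\eta\lfloor X/\eta\rfloor,1/\eta\}$, and regard $X'$ as part of the agent's type. This gives a market with finitely many types and fixed sojourn times. Since $X'\le X$, every online policy for it can be run in the original market.

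Two agents cease to overlap only if the later one arrives while the age of the earlier one lies in $(X',X]$. The omniscient reward $\omn'$ of the new market therefore satisfies
\[
\omn'\ge\omn-r_{\max}\Lambda\sum_i\lambda_i\,\E[X_i-X_i'].
\]
The error term vanishes as $\eta\to0$ by dominated convergence. For small $\eta$, Lemma~\ref{lem:fixed} gives $\alg\ge c^*\omn'\ge0.51\cdot\omn$.
\end{proof}

The same rounding applies to Theorem~\ref{thm:inst}(c). In one-sided markets with announced sojourn times, instantaneous policies thus achieve every ratio below $1-1/e$.

\subsection{Rewards that Depend on the Order of Arrival}

The bound \eqref{eq:Rp} uses that a pair is equally valuable in both orders of arrival. This assumption cannot be dropped.

\begin{proposition}\label{prop:order}
Suppose that rewards may depend on which agent arrived first. Then, for every $c>1/2$, there is a market with fixed sojourn times in which no online policy is $c$-competitive.
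\end{proposition}

\begin{proof}
Take $(\lambda_1,m_1)=(\delta^{-2},\delta)$, $(\lambda_2,m_2)=(\delta,1)$, and $(\lambda_3,m_3)=(\delta,0)$. Types $2$ and $3$ yield the reward $1/\delta$. Types $1$ and $2$ yield the reward $1$ if the agent of type $1$ came first. All other rewards are $0$.

Consider an agent of type $2$. Up to age $\delta$, matches with type $3$ contribute at most $\delta$ in expectation. Apart from this, she yields at most $1$ if she is matched by age $\delta$. If she is not, only later arrivals of type $3$ remain, and they offer at most $1$ in expectation. Hence, $\alg\le(1+\delta)\lambda_2$.

The matching from the proof of Proposition~\ref{prop:instub} is still available, and the lower bound on $\omn/\lambda_2$ given there again tends to $2$.
\end{proof}

\section{Discussion and Conclusion}

We have shown that the optimal ratio of $1/2$ for dynamic matching is tied to hidden exponential sojourn times. Table~\ref{tab} collects the bounds. A platform has two ways to get past this barrier. It can secure a minimum stay, in which case it needs neither departure information nor delays. Alternatively, it can ask agents for their deadlines. Then no assumption on the sojourn distributions is needed beyond finite means, but some decisions have to be postponed.

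\begin{table}[t]
\centering
\caption{Competitive ratios against the omniscient planner. The first row is due to \citet{ANNS} and \citet{Kessel}. The other rows are proved in this paper.}
\label{tab}
\begin{tabular}{@{}llll@{}}
\toprule
sojourn times&market&policies&ratio\\
\midrule
hidden, exponential&general&online&$=1/2$\\
\midrule
hidden, guarantee $\eps$ as in Theorem~\ref{thm:inst}(a)&general&instantaneous&$\ge1/2+\eps^2/18$\\
fixed and equal&general&instantaneous&$\ge0.564$\\
fixed&one-sided&instantaneous&$\ge1-1/e$\\
fixed&general&instantaneous&$\le1/2$\\
announced&general&online&$\ge0.51$\\
\bottomrule
\end{tabular}
\end{table}

Two questions remain. The first is the exact ratio for announced sojourn times. We chose the plan in Lemma~\ref{lem:fixed} so that it can be checked by hand, and we do not expect $0.51$ to be optimal. By Proposition~\ref{prop:plan}, any better feasible plan improves the guarantee. The second question is computational. Our prices come from a fixed-point theorem, and unlike \citet{ANNS}, we make no claim about the time needed to find them.

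\appendix
\section{Technical Lemmas}\label{app}

We begin with the bound on the omniscient reward.

\begin{proof}[Proof of Lemma~\ref{lem:lp}]
Let $n_{ij}(T)$ be the expected number of agents of type $i$ whom the omniscient planner matches with an agent of type $j$. Then $n_{ij}(T)=n_{ji}(T)\le\lambda_iT$ and $\omn(T)=\frac12\sum_{i,j}n_{ij}(T)r_{ij}$. Choose a sequence $T\to\infty$ along which $\omn(T)/T\to\omn$ and each $n_{ij}(T)/T$ converges to some $n_{ij}$.

Put $y_{ij}:=n_{ij}/(\lambda_id_{ij})$ if $d_{ij}>0$. If $d_{ij}=0$, the two types almost surely never overlap, so $n_{ij}=0$ and we put $y_{ij}:=0$. The matrix $y$ is symmetric, and
\[
\omn=\frac12\sum_{i,j}\lambda_i\lambda_j(m_i+m_j)y_{ij}r_{ij}=V(y).
\]

Let $J\subseteq N$, and consider an agent of type $i$ with sojourn time $X$. The number of other agents with a type in $J$ who overlap with her is Poisson with mean at most $\sum_{j\in J}\lambda_j(X+m_j)$. She can only be matched into $J$ if this number is positive. Mecke's equation and Jensen's inequality give
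\[
\sum_{j\in J}d_{ij}y_{ij}\le\E\Bigl[1-e^{-\sum_{j\in J}\lambda_j(X_i+m_j)}\Bigr]\le1-e^{-\sum_{j\in J}d_{ij}}.
\]
For $J=\{j\}$, this shows that $y_{ij}\le1$. To obtain \eqref{eq:adm}, apply the inequality to $J=\{j\colon\kappa_j>\theta\}$, integrate over $\theta\in[0,1]$, and use the concavity of $x\mapsto1-e^{-x}$ once more.
\end{proof}

For the existence of balanced prices, we use Schauder's theorem: a continuous map from a nonempty compact convex subset of a Banach space to itself has a fixed point.

\begin{proof}[Proof of Lemma~\ref{lem:fix}]
Let $A:=2\Lambda r_{\max}$. Let $\mathcal K$ be the set of families $(G_k,g_k)_{k\in N}$ with the following properties. Each $G_k\colon[0,\infty)\to[0,\infty)$ is $A$-Lipschitz and satisfies $G_k(b)\le A\int_b^\infty\Fb_k$. Each $g_k$ lies in $[0,A\max_jm_j]$, and $g_k=0$ for $k\notin\pat$. The set $\mathcal K$ is nonempty and convex. It is compact in the supremum norm by the Arzel\`a--Ascoli theorem, since the functions $G_k$ vanish uniformly at infinity.

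An element of $\mathcal K$ defines the prices $p_k(b):=g_k+G_k(b)/\Fb_k(b)$ on $[0,h_k)$. For all types, $v_k=g_k+G_k(0)$, and every encounter satisfies
\begin{equation}\label{eq:cont}
\Fb_i(a)\,\sigma(e)=\Bigl(\Fb_i(a)\bigl(r_{ij}-g_i-v_j\one_{\{e\text{ immediate}\}}\bigr)-G_i(\ell(e))\Bigr)^+.
\end{equation}
We map this element to the family given by
\begin{align*}
\hat G_i(b)&:=\sum_j\lambda_jy_{ij}\int_0^{h_i}\Fb_i(a)\,\sigma(i,j,a)\,\one_{\{\ell(i,j,a)>b\}}\,da,\\
\hat g_j&:=\sum_i\lambda_iy_{ij}\int_0^{h_i}\Fb_i(a)\,\sigma(i,j,a)\,\one_{\{(i,j,a)\text{ postponed}\}}\,da.
\end{align*}

For fixed $i$ and $j$, the map $a\mapsto\ell(i,j,a)$ consists of at most two translations, and it does not change the value of $\Fb_i$. As $\sigma\le r_{\max}$ and $y\le1$, it follows that $0\le-\hat G_i'\le A\Fb_i$ almost everywhere. Also, $\hat G_i$ vanishes at infinity, $\hat g_j\le A\max_im_i$, and $\hat g_j=0$ for $j\notin\pat$. So the image lies in $\mathcal K$.

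The right-hand side of \eqref{eq:cont} depends continuously on the element of $\mathcal K$ and is bounded by the integrable function $r_{\max}\Fb_i(a)$. By dominated convergence, the map is continuous, and thus it has a fixed point.

At this fixed point, $I_k((b,\infty))=G_k(b)+g_k$ for all $b<h_k$. If $g_k\ne0$, then sojourn times are fixed and $\Fb_k(b)=1$. In either case, $G_k(b)+g_k=\Fb_k(b)p_k(b)$, which is \eqref{eq:bal}.
\end{proof}

\end{document}
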